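\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\z}{{\mathcal Z}}
\newcommand{\cR}{{\mathcal R}}

\title[The occupation measure of super-Brownian motion]{A short proof of the limit theorem for the occupation measure of super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Gall and Merle found the limit law of the occupation measure of the unit ball for a super-Brownian motion that starts far away and is conditioned to reach this ball. We give a short proof of their theorem in every dimension, based on Laplace transforms. In dimension four, both the exponential limit and the asymptotics of the hitting probability follow by comparing the log-Laplace function with one explicit function.
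\end{abstract}

\maketitle

\section{Introduction}

Suppose that a critical branching random walk, started at a remote site of $\Z^d$, is known to visit the origin. How many visits does it make? Le Gall and Merle \cite{LM} asked this question and answered its continuous counterpart, in which the walk becomes super-Brownian motion and the origin becomes the unit ball. This note gives a simpler proof of their theorem.

Let $(X_t)_{t\geq0}$ be super-Brownian motion in $\R^d$ with branching rate $\gamma$. Its law when started from $\delta_x$ is $\PP_{\delta_x}$, and its excursion measure from $x$ is $\N_x$; see \cite{Pe}. Put $\z=\int_0^\infty X_t\,dt$, and let $\cR$ be the closed support of $\z$. When $d\leq3$, $\z$ has a continuous density $(\ell^y)_{y\in\R^d}$ under $\N_x$. When $d\geq3$ we use the Green operator
$$Gf(x)=c_d\int|x-z|^{2-d}f(z)\,dz,\qquad c_d=\frac{\Gamma(d/2-1)}{2\pi^{d/2}}.$$
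Let $B_r$ be the open ball of radius $r$ about the origin, $S_r$ its boundary, and
$$h(x)=\N_x(\z(B_1)>0).$$
Dawson, Iscoe and Perkins \cite{DIP} showed that, as $|x|\to\infty$,
\begin{equation}\label{hit}
h(x)\sim\frac{2}{\gamma|x|^2\log|x|}\quad(d=4),\qquad\qquad
h(x)\sim\frac{\kappa_d}{\gamma|x|^{d-2}}\quad(d\geq5),
\end{equation}
which defines the constant $\kappa_d\in(0,\infty)$. We do not assume (\ref{hit}): it is proved again along the way.

\begin{theorem}[Le Gall and Merle]\label{main}
Let $\varphi\geq0$ be bounded and measurable, and vanish off $B_1$. Put $Y=\langle\z,\varphi\rangle=\int\varphi\,d\z$ and $\overline\varphi=\int\varphi(y)\,dy$. Under $\PP_{\delta_x}(\cdot\mid\z(B_1)>0)$, the following convergences in distribution hold as $|x|\to\infty$.
\begin{enumerate}
\item[\rm(i)] For $d\leq3$, $|x|^{d-4}Y$ tends to the law of $\overline\varphi\,\ell^0$ under $\N_{x_0}(\cdot\mid0\in\cR)$, where $x_0$ is any unit vector.
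\item[\rm(ii)] For $d=4$, $Y/\log|x|$ tends to the exponential law of mean $\gamma\overline\varphi/(4\pi^2)$.
\item[\rm(iii)] For $d\geq5$, $Y$ tends to the unique probability measure $\mu_\varphi$ on $\R_+$ whose moments are $m_{1,\varphi}=c_d\gamma\overline\varphi/\kappa_d$ and
$$m_{p,\varphi}=\frac{c_d}{\kappa_d}\,\frac{\gamma^2}{2}\sum_{j=1}^{p-1}\binom pj\int\N_z(Y^j)\,\N_z(Y^{p-j})\,dz,\qquad p\geq2.$$
\end{enumerate}
\end{theorem}

Most of \cite{LM} is devoted to part (ii). The proof there finds the asymptotics of every moment of $Y$, by one induction for a lower bound and another for three coupled upper bounds, and it quotes (\ref{hit}). We use only the first moment. For $\gamma=2$, the function $u(x)=\N_x(1-e^{-\lambda Y})$ solves $\Delta u=2u^2$ outside the unit ball. In $\R^4$ the explicit function $|x|^{-2}(a+\log|x|)^{-1}$ nearly solves the same equation, so the maximum principle determines $u$ at a large distance from its values on a fixed sphere. Small $\lambda$ gives the Laplace transform, and $\lambda=\infty$ gives the hitting probability. The argument does not yield convergence of the moments in dimension four, which \cite{LM} obtains in addition to the theorem.

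Our proof of part (i) is the scaling argument of \cite{LM}. For part (iii) we keep the Green function estimate of \cite{LM}, but replace the moment recursion by a contraction, and obtain a formula for the Laplace transform of $\mu_\varphi$.

The analytic tools are classical. Comparison arguments for $\Delta u=u^2$ and the logarithmic profile in dimension four go back to the theory of semilinear equations (see V\'eron \cite{Ve}) and to the work on hitting probabilities in \cite{Is2,DIP}. Lee \cite{Lee} used differential equations to prove conditional limit laws at a fixed time for critical branching Brownian motion, including an exponential law in the plane. The work closest in method is that of Berestycki, Hutchcroft and Jego \cite{BHJ}. For critical branching Brownian motion in $\R^4$, they study the Laplace transform of the number of particles that first reach a ball by means of $\Delta v=v^2$, through a much finer analysis aimed at large deviations. The point of the present note is that the elementary Lemma \ref{barrier} below suffices for all of part (ii).

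The discrete question has been answered by Chen and Lin \cite{CL}, under assumptions on the jump law. In dimension four they combine Zhu's hitting estimate \cite{Zh} with an analysis of the reduced tree and a distributional identity for the exponential law.

\section{Preliminary remarks}

For measurable $\psi\geq0$, put $U\psi(x)=\N_x(1-e^{-\langle\z,\psi\rangle})$. We use the following standard facts about super-Brownian motion, and no others.

\begin{enumerate}
\item[(a)] Under $\PP_{\delta_x}$, $\z$ is distributed as the sum of the occupation measures of the atoms of a Poisson measure with intensity $\N_x$ \cite[Theorem II.7.3]{Pe}.
\item[(b)] The family $(\N_x)$ is invariant under Euclidean isometries. For $a>0$, the law of $\z$ under $\N_{ax}$ is $a^{-2}$ times the law of $a^4\z(\cdot/a)$ under $\N_x$. The law of $\z$ under $\N_x$ for branching rate $\gamma$ is $2/\gamma$ times the law of $(\gamma/2)\z$ under $\N_x$ for branching rate $2$.
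\item[(c)] $\N_0(\cR\not\subset B_1)<\infty$ (\cite{Is2}, or \cite[Chapter V]{LG}).
\item[(d)] If $d\geq3$, and $\psi\geq0$ is bounded with bounded support, then $\N_x(\langle\z,\psi\rangle)=G\psi(x)$, and $u=U\psi$ satisfies the log-Laplace equation \cite{Is1,Dy}
$$u+\frac\gamma2\,G(u^2)=G\psi.$$
\item[(e)] If $d\leq3$ and $x\neq0$, then $0<\N_x(0\in\cR)<\infty$ \cite[Theorem 1.3]{DIP}, and $\z$ has a continuous density $\N_x$-a.e.\ (\cite{Su}; see also \cite[Proposition 1]{LL}).
\end{enumerate}

If $\overline\varphi=0$, then $Y=0$ a.e.\ by (d) or (e), so we assume $\overline\varphi>0$. By (b) and (c), $h$ is radial and $h(x)\leq C(|x|-1)^{-2}$ for $|x|>1$. We write $h(r)$ for its value on $S_r$. Set
$$u_\lambda=U(\lambda\varphi),\qquad h_n=U(n\mathbf 1_{B_1}).$$
Then $0\leq u_\lambda\leq h$, and $h_n\uparrow h$ as $n\to\infty$. Clearly
\begin{equation}\label{ratio}
\N_x\big(1-e^{-\lambda Y}\,\big|\,\z(B_1)>0\big)=\frac{u_\lambda(x)}{h(x)}.
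\end{equation}
By (a), the same conditional expectation under $\PP_{\delta_x}$ is $(1-e^{-u_\lambda(x)})/(1-e^{-h(x)})$. This differs from (\ref{ratio}) by $O(h(x))$ as $|x|\to\infty$, uniformly in $\lambda$. By the continuity theorem for Laplace transforms, it therefore suffices to prove Theorem \ref{main} under $\N_x(\cdot\mid\z(B_1)>0)$. By (b) we may then take $\gamma=2$, as we do from now on. For $d\geq3$, fact (d) gives
\begin{equation}\label{eq}
u_\lambda=G(\lambda\varphi-u_\lambda^2),\qquad0\leq u_\lambda\leq\lambda\,G\varphi.
\end{equation}

We also need the usual comparison principle.

\begin{lemma}\label{comp}
Let $d\geq4$ and $u=U\psi$, where $\psi\geq0$ is bounded and vanishes off $B_1$. Then $u$ is continuous. Let $R>1$, and let $v\geq0$ be a $C^2$ function on $\{|x|\geq R\}$ that tends to $0$ at infinity. If $\Delta v\leq2v^2$, and $u\leq v$ on $S_R$, then $u\leq v$ on $\{|x|\geq R\}$. The same holds with these three inequalities reversed.
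\end{lemma}

\begin{proof}
Since $0\leq u\leq G\psi$, the function $u$ is bounded and tends to $0$ at infinity. As the potential of the bounded function $\psi-u^2$, it is $C^1$. Hence $\psi-u^2$ is $C^1$ on $\{|x|>1\}$, and there $u$ is $C^2$ with $\Delta u=2u^2$ \cite[Lemmas 4.1 and 4.2]{GT}. If $u-v$ were positive somewhere, it would have a positive maximum in $\{|x|>R\}$, at which $0\geq\Delta(u-v)\geq2(u^2-v^2)>0$. For the reversed statement, exchange $u$ and $v$.
\end{proof}

\section{Low dimensions}

Let $d\leq3$ and $A_\varepsilon=\{\z(B_\varepsilon)>0\}$. Write $x=|x|O_xx_0$ with $O_x$ orthogonal. By (b), the law of $|x|^{d-4}Y$ under $\N_x(\cdot\mid A_1)$ is the law under $\N_{x_0}(\cdot\mid A_{1/|x|})$ of
$$W_x=|x|^d\int\varphi(|x|O_xy)\,\ell^y\,dy=\int\varphi(O_xy)\,\ell^{y/|x|}\,dy.$$
As $|x|\to\infty$, we have $W_x\to\overline\varphi\,\ell^0$ a.e., by continuity of $\ell$, and the events $A_{1/|x|}$ decrease to $\{0\in\cR\}$. Since $\N_{x_0}(A_{1/2})<\infty$ by (b) and (c), dominated convergence gives
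$$\N_{x_0}\big(F(W_x);A_{1/|x|}\big)\longrightarrow\N_{x_0}\big(F(\overline\varphi\,\ell^0);0\in\cR\big)$$
for every bounded continuous $F$. Dividing by the case $F=1$, whose limit is positive by (e), proves part (i).

\section{High dimensions}

Let $d\geq5$. Put $g(x)=(1+|x|)^{2-d}$ and $\|f\|=\sup|f|/g$. Note that $g^2$ is integrable.

\begin{lemma}\label{green}
If $f$ is measurable and $f/g^2$ is bounded, then $|x|^{d-2}Gf(x)\to c_d\int f$ as $|x|\to\infty$, and $\|Gf\|<\infty$.
\end{lemma}

\begin{proof}
The ball $\{z:|z-x|<|x|/2\}$ contributes $O(|x|^{d-2}\,|x|^{4-2d}\,|x|^2)=o(1)$ to $|x|^{d-2}Gf(x)$. Off this ball $(|x|/|x-z|)^{d-2}\leq2^{d-2}$, so dominated convergence gives the limit. As $Gf$ is bounded, $\|Gf\|<\infty$ follows.
\end{proof}

By (\ref{eq}), $\|u_\lambda\|\leq\lambda\|G\varphi\|<\infty$. Thus $\int u_\lambda^2=O(\lambda^2)$, and the lemma gives
$$|x|^{d-2}u_\lambda(x)\longrightarrow c_d\Big(\lambda\overline\varphi-\int u_\lambda^2\Big).$$
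Next apply Lemma \ref{comp} to $h_n$ and the harmonic function $v(x)=h(R)(R/|x|)^{d-2}$, and let $n\to\infty$. This shows that $r^{d-2}h(r)$ is nonincreasing for $r>1$. Its limit, which is $\kappa_d/2$ in the notation of (\ref{hit}), is positive because $h\geq u_\lambda$ and $\lambda\overline\varphi>\int u_\lambda^2$ for small $\lambda$. So the ratio (\ref{ratio}) has a limit, and this limit tends to $0$ with $\lambda$. By the continuity theorem, $Y$ converges in law to a probability measure $\mu_\varphi$, given by
\begin{equation}\label{mu}
\int(1-e^{-\lambda r})\,\mu_\varphi(dr)=\frac{2c_d}{\kappa_d}\Big(\lambda\overline\varphi-\int u_\lambda^2\Big).
\end{equation}

To find the moments we expand (\ref{mu}) in powers of $\lambda$. Let $K=\|G(g^2)\|$, so that $\|G(f_1f_2)\|\leq K\|f_1\|\|f_2\|$. For complex $\lambda$ with $|\lambda|\,\|G\varphi\|\leq1/(8K)$, the map $f\mapsto\lambda G\varphi-G(f^2)$ sends the ball $\{\|f\|\leq1/(4K)\}$ of measurable complex functions into itself, and contracts distances by a factor $1/2$. Its iterates from $0$ are polynomials in $\lambda$ and converge uniformly, so its fixed point is holomorphic in $\lambda$. For $\lambda\geq0$ this fixed point is $u_\lambda$, by (\ref{eq}). Hence $u_\lambda=\sum_{p\geq1}\lambda^pf_p$ for small $\lambda\geq0$, and the series converges absolutely in the norm $\|\cdot\|$.

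Now if a measure $\nu$ on $\R_+$ satisfies $\int(1-e^{-\lambda r})\,\nu(dr)=\sum_{p\geq1}a_p\lambda^p$ for small $\lambda>0$, then differentiating $p$ times and letting $\lambda\downarrow0$ gives, by monotone convergence,
\begin{equation}\label{coef}
\int r^p\,\nu(dr)=(-1)^{p-1}p!\,a_p.
\end{equation}
For the law of $Y$ under $\N_z$, this says that $f_p(z)=(-1)^{p-1}\N_z(Y^p)/p!$. Since $g^2$ is integrable, we may square the series and integrate term by term:
$$-\int u_\lambda^2=\sum_{p\geq2}\frac{(-1)^{p-1}\lambda^p}{p!}\sum_{j=1}^{p-1}\binom pj\int\N_z(Y^j)\,\N_z(Y^{p-j})\,dz.$$
By (\ref{mu}) and (\ref{coef}), the moments of $\mu_\varphi$ are the numbers $m_{p,\varphi}$. They determine $\mu_\varphi$, because $\sum_pm_{p,\varphi}\lambda^p/p!$ has a positive radius of convergence. This proves part (iii).

\section{The critical dimension}

Let $d=4$ and $m=\overline\varphi/(2\pi^2)$, so that $|x|^2G\varphi(x)\to m$ as $|x|\to\infty$. The first lemma below transports bounds from a sphere to its exterior, and the second is its consequence.

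\begin{lemma}\label{barrier}
Let $u$ be as in Lemma \ref{comp}. For $R>1$, $s>0$ and $|x|\geq R$, put
$$w(x)=\frac1{s^{-1}+\log(|x|/R)}.$$
If $R^2u\geq s$ on $S_R$, then $|x|^2u(x)\geq w(x)$ for all $|x|\geq R$. If $R^2u\leq s$ on $S_R$, then $|x|^2u(x)\leq(1+s)\,w(x)$ for all $|x|\geq R$.
\end{lemma}

\begin{lemma}\label{limits}
For every $\theta>0$, as $|x|\to\infty$,
$$|x|^2\log|x|\;u_{\theta/\log|x|}(x)\longrightarrow\frac{m\theta}{1+m\theta}
\qquad\text{and}\qquad
|x|^2\log|x|\;h(x)\longrightarrow1.$$
\end{lemma}

Part (ii) follows at once. Indeed, by (\ref{ratio}) and Lemma \ref{limits},
$$\N_x\big(e^{-\theta Y/\log|x|}\,\big|\,\z(B_1)>0\big)\longrightarrow\frac1{1+m\theta},$$
which is the Laplace transform of the exponential law of mean $m$.

\subsection{Proof of Lemma \ref{barrier}}
In $\R^4$, the Laplacian of $|x|^{-2}f(\log|x|)$ is $|x|^{-4}(f''-2f')(\log|x|)$. As a function of $\log|x|$, $w$ satisfies $w'=-w^2$ and $w''=2w^3$. So $v=|x|^{-2}w$ satisfies
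$$\Delta v=2(1+w)\,v^2,\qquad v=s/R^2\ \text{ on }S_R.$$
Since $0<w\leq s$, we have $\Delta v\geq2v^2$ and $\Delta\big((1+s)v\big)\leq2\big((1+s)v\big)^2$. Apply Lemma \ref{comp} to $v$ and to $(1+s)v$. \hfill$\square$

\subsection{Proof of Lemma \ref{limits}}
Fix $\varepsilon\in(0,1)$, and then $R>1$ such that $|R^2G\varphi-m|\leq\varepsilon m/2$ on $S_R$. As $\lambda\downarrow0$, we have $(1-e^{-\lambda Y})/\lambda\uparrow Y$, so $u_\lambda/\lambda\uparrow G\varphi$ by (d). By Dini's theorem the convergence is uniform on $S_R$. Thus, for all small $\lambda$,
$$(1-\varepsilon)m\lambda\leq R^2u_\lambda\leq(1+\varepsilon)m\lambda\qquad\text{on }S_R.$$
Given $x$ with $|x|$ large, take $\lambda=\theta/\log|x|$ and apply Lemma \ref{barrier} with $s=a/\log|x|$, for $a=(1\pm\varepsilon)m\theta$. As $|x|\to\infty$ we have $s\to0$ and
$$w(x)\log|x|=\frac{\log|x|}{(a^{-1}+1)\log|x|-\log R}\longrightarrow\frac a{1+a}.$$
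Letting $\varepsilon\to0$ gives the first limit.

Since $h\geq u_\lambda$, letting $\theta\to\infty$ in the first limit shows that $\liminf|x|^2\log|x|\,h(x)\geq1$. For the upper bound, take any $R>1$, apply Lemma \ref{barrier} to $h_n$ with $s=R^2h(R)$, and let $n\to\infty$. This gives
$$\limsup_{|x|\to\infty}\,|x|^2\log|x|\;h(x)\leq1+R^2h(R).$$
In particular the left side is finite, and so $R^2h(R)\to0$ as $R\to\infty$. Letting $R\to\infty$ in the same inequality completes the proof. \hfill$\square$

\end{document}
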